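\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, esint, enumerate, hyperref}
\usepackage[margin=0.8in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title[A short construction of nonlocal planelike minimizers]{A short construction of planelike minimizers for nonlocal Ginzburg-Landau energies in periodic media}
\author{Claude}
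\date{Autonomous unpublished manuscript}

\begin{abstract}
Cozzi and Valdinoci proved that a nonlocal phase transition energy in a periodic medium has, in every direction, a minimizer whose interface lies in a strip of width proportional to the period. We give a short proof of this theorem.

The minimizers are obtained by switching off an external field, and the width of the strip is controlled by one integral inequality.

The argument is the same for all fractional orders and requires no regularity of the kernel.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with two phases, labeled~$-1$ and~$+1$, that coexist in a periodic medium with long-range interactions. A double-well potential favors the pure phases, while a nonlocal term of order~$s \in (0,1)$ penalizes the transitions between them. Since the medium is not homogeneous, an interface of least energy need not be flat, and one asks how close to a given hyperplane it can be kept.

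Cozzi and Valdinoci showed in~\cite{CV18} that the distance can be bounded by a structural constant times the period~$\tau$ of the medium. The linear dependence on~$\tau$ is what allows them to pass to the sharp interface limit. Our purpose is to prove their theorem by a shorter and more elementary argument.
\medskip

We first describe the setting, keeping the labels of~\cite{CV18} for the hypotheses. Let~$n \ge 2$,~$s \in (0,1)$ and~$\tau \ge 1$. Given an open set~$\Omega \subseteq \R^n$, write~$\C_\Omega := (\R^n \times \R^n) \setminus (\R^n \setminus \Omega)^2$ and
$$
\K(u; \Omega) := \frac12 \iint_{\C_\Omega} |u(x) - u(y)|^2 K(x,y) \, dx dy, \qquad
\E(u; \Omega) := \K(u; \Omega) + \int_\Omega W(x, u(x)) \, dx.
$$
The kernel~$K$ is measurable and, for some~$\Lambda \ge \lambda > 0$, a.a.~$x, y \in \R^n$ and all~$k \in \tau \Z^n$,
\begin{gather}
K(x,y) = K(y,x), \tag{K1} \label{K1} \\
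\frac{\lambda \chi_{(0,\tau)}(|x-y|)}{|x-y|^{n+2s}} \le K(x,y) \le \frac{\Lambda}{|x-y|^{n+2s}}, \tag{K2} \label{K2} \\
K(x+k, y+k) = K(x,y). \tag{K4} \label{K4}
\end{gather}
For~$s \ge 1/2$, a bound~(K3) on~$|K(x,x+w) - K(x,x-w)|$ is also imposed in~\cite{CV18}. We will not need it.

The potential~$W: \R^n \times \R \to [0,+\infty)$ is measurable in~$x$ and~$C^1$ in the second variable. There are~$\kappa \in (0,1)$ and a positive non-increasing function~$\gamma$ on~$[0,1)$ such that, for a.a.~$x$,
\begin{gather}
W(x, \pm 1) = 0, \tag{W1} \label{W1} \\
W(x,r) \ge \gamma(\theta) \quad \mbox{if } |r| \le \theta < 1, \tag{W2} \label{W2} \\
W(x,r), \, |W_r(x,r)| \le \kappa^{-1} \quad \mbox{if } r \in \R, \tag{W3} \label{W3} \\
\begin{aligned}
W(x,t) \ge W(x,r) + \kappa (1+r)(t-r) + \kappa (t-r)^2 & \quad \mbox{if } -1 \le r \le t \le -1+\kappa, \\
W(x,r) \ge W(x,t) + \kappa (1-t)(t-r) + \kappa (t-r)^2 & \quad \mbox{if } 1-\kappa \le r \le t \le 1, \\
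W(x,r) \le \kappa^{-1} (1 - |r|) & \quad \mbox{if } 1-\kappa \le |r| \le 1,
\end{aligned} \tag{W4} \label{W4} \\
W(x+k, r) = W(x,r) \quad \mbox{if } r \in \R, \ k \in \tau \Z^n. \tag{W5} \label{W5}
\end{gather}
These hypotheses are in force throughout. A constant is \emph{universal} if it is determined by~$n$,~$s$,~$\lambda$,~$\Lambda$,~$\kappa$ and~$\gamma$. In particular, it is independent of~$\tau$.

\begin{definition} \label{mindef}
We call~$u: \R^n \to \R$ a \emph{minimizer} of~$\E$ in~$\Omega$ if~$\E(u;\Omega)$ is finite and does not exceed~$\E(w;\Omega)$ whenever~$w$ is measurable and~$w = u$ outside~$\Omega$. If this holds for all bounded open sets~$\Omega$, we call~$u$ a \emph{class~A minimizer}.
\end{definition}

Bounded minimizers are continuous (see Lemma~\ref{holderlem}), and we always work with their continuous representatives. The result that we prove is~\cite[Theorem~1.4]{CV18}, without assumption~(K3).

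\begin{theorem} \label{mainthm}
For every~$\theta \in (0,1)$ there is~$M_0 > 0$, determined by~$\theta$ and universal constants, with the following property. For each~$\omega \in \R^n \setminus \{0\}$, the energy~$\E$ has a class~A minimizer~$u: \R^n \to [-1,1]$ such that
\begin{equation} \label{planelike}
u(x) \ge \theta \ \mbox{ if } \ \frac{\omega}{|\omega|} \cdot x \le 0, \qquad u(x) \le -\theta \ \mbox{ if } \ \frac{\omega}{|\omega|} \cdot x \ge \tau M_0.
\end{equation}
In particular,~$\{ |u| < \theta \} \subset \{ x : \frac{\omega}{|\omega|} \cdot x \in [0, \tau M_0] \}$. In addition,
\begin{enumerate}[$\bullet$]
\item when~$\omega \in \tau \Q^n$, $u$ is periodic, that is,~$u(\cdot + k) = u$ for all~$k \in \tau \Z^n$ with~$\omega \cdot k = 0$;
\item when~$\omega \notin \tau \Q^n$, there are periodic class~A minimizers converging to~$u$ locally uniformly.
\end{enumerate}
\end{theorem}

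We split the proof into an existence statement, which involves no constants, and an a priori estimate. They are linked by a classical notion.

\begin{definition}
Let~$e$ be a unit vector. A \emph{Birkhoff minimizer in the direction~$e$} is a class~A minimizer~$u: \R^n \to [-1,1]$ of~$\E$ such that
\begin{equation} \label{birkhoff}
u(\cdot + k) \le u \quad \mbox{for all } k \in \tau \Z^n \mbox{ with } e \cdot k \ge 0.
\end{equation}
\end{definition}

\begin{theorem} \label{exthm}
In every direction there is a Birkhoff minimizer that vanishes at some point.
\end{theorem}

\begin{theorem} \label{widththm}
For every~$\theta \in (0,1)$ there is~$M > 0$, determined by~$\theta$ and universal constants, such that any Birkhoff minimizer~$u$ in any direction~$e$ satisfies
$$
e \cdot (q - p) \le M \tau \quad \mbox{whenever } u(p) \le \theta \mbox{ and } u(q) \ge -\theta.
$$
\end{theorem}

Planelike minimal surfaces in periodic media were constructed by Caffarelli and de la Llave~\cite{CdlL01}, and their method was carried over to local Ginzburg-Landau energies in~\cite{V04}. Theorem~\ref{mainthm} was obtained for~$\tau = 1$ in~\cite{CV17} and in general in~\cite{CV18}. Sharp interface analogues have also been derived from Ising models~\cite{CDV17} and, for translation invariant kernels with finite first moment, from a cell problem~\cite{DNVV26}. Neither approach covers~$\E$, and we know of no proof of Theorem~\ref{mainthm} other than that of~\cite{CV18}.

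That proof has two parts. The first, taken from~\cite[Sections~4 and~5]{CV17}, minimizes an auxiliary periodic functional under constraints on both sides of a strip. It then establishes a doubling property, releases the constraints, and removes a decay assumption on~$K$ by approximation. The second part makes the width proportional to~$\tau$. It adapts the density estimates of Savin and Valdinoci~\cite{SV11, SV14}, which rest on a pointwise barrier (the reason for~(K3)), on different arguments for~$s < 1/2$ and~$s \ge 1/2$, and on an iteration. From these it derives lower energy bounds, separately for~$s < 1/2$,~$s = 1/2$ and~$s > 1/2$, and then a clean ball condition.
\medskip

We replace the first part as follows. Add to~$\E$ the field~$\delta \sgn(e \cdot x)$ and take the least minimizer in a large ball, with exterior datum~$-1$. As the ball invades~$\R^n$, a comparison principle gives~\eqref{birkhoff}, and the field forces the limit to change sign. It remains to move a zero into the fundamental cell and let~$\delta \to 0$.

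The second part is replaced by Proposition~\ref{keyprop}, which says that a minimizer cannot mix the two phases at a scale much smaller than the ball in which it is observed. Applied once, it gives a density estimate. Applied again, it gives Theorem~\ref{widththm}. Apart from standard real analysis, we only import the interior H\"older estimate, which is used in~\cite{CV18} as well, and the compact embedding of~$H^s$ in~$L^2$ on a ball.

Several ingredients are borrowed. Deducing~\eqref{birkhoff} from the comparison of least minimizers, and playing a density estimate in each cell against an energy bound, are ideas of~\cite{CdlL01, V04}. The principle that ordered minimizers are planelike goes back to Moser~\cite{M86}, and density estimates for phase transitions to Caffarelli and C\'ordoba~\cite{CC95}. Selecting a phase by a vanishing field is a familiar device in statistical mechanics. Lemma~\ref{upperlem} combines the nonlocal IMS localization formula (see~\cite{LY88}) with an average over cutoffs, akin to the choice of a good shell in~\cite[Section~4]{SV12}. Lemma~\ref{lowerlem} is a quantitative form of compactness arguments in~\cite{AB98, BBM01}.
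\medskip

Section~\ref{auxsec} fixes the notation. The energy and density estimates occupy Sections~\ref{ensec} and~\ref{densec}. Theorems~\ref{widththm},~\ref{exthm} and~\ref{mainthm} are proved in Sections~\ref{widthsec},~\ref{exsec} and~\ref{mainsec}, respectively.

\section{Notation and auxiliary results} \label{auxsec}

The letter~$C$ denotes universal constants, and~$B_\rho := B_\rho(0)$. Our hypotheses are preserved by translations of the space and by replacing~$W(x,r)$ with~$W(x,-r)$. Hence estimates may be centered at any point and applied to~$-u$ as well as to~$u$.

We record two properties of the potential:
\begin{align}
(1 - |r|)^2 & \le C \, W(x,r) && \mbox{if } |r| \le 1, \label{Wlower} \\
W(x,r) & \le W(x,t) + \kappa^{-3} (1+t)^2 && \mbox{if } -1 \le r \le t \le 1. \label{Wmono}
\end{align}
The first follows from~\eqref{W2} for~$|r| \le 1 - \kappa$, and from~\eqref{W1},~\eqref{W4} otherwise. The second follows from~\eqref{W4} when~$1 + t \le \kappa$, and from~\eqref{W3} otherwise.

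The dependence on~$s$ is carried by the function
$$
\psi(t) := \frac1t \left( 1 + \int_1^t \sigma^{-2s} \, d\sigma \right), \qquad t \ge 1,
$$
which is the mean of~$\min\{1, \sigma^{-2s}\}$ over~$(0,t)$. For~$t, t' \ge 1$,
\begin{equation} \label{psi}
\max\{ t^{-1}, t^{-2s} \} \le \psi(t) \le 1, \qquad \lim_{t \to +\infty} \psi(t) = 0, \qquad \psi(t t') \le \psi(t) \psi(t').
\end{equation}
The first two properties are clear. The third follows from the first, since
$$
t t' \psi(t t') = t \psi(t) + t^{1-2s} \int_1^{t'} \sigma^{-2s} \, d\sigma \le t \psi(t) \, t' \psi(t').
$$

A \emph{field} is a measurable function~$f: \R^n \to [-1,1]$. Writing~$\bar{r} := \max\{ -1, \min\{ r, 1 \} \}$, we set
$$
\E_f(u; \Omega) := \E(u; \Omega) + \int_\Omega f \, (1 + \bar{u}) \, dx
$$
and define minimizers of~$\E_f$ as in Definition~\ref{mindef}. A minimizer in~$\Omega$ is also a minimizer in the open subsets of~$\Omega$. If~$u$ minimizes~$\E_f$, then~$-u$ minimizes the energy with potential~$W(x,-r)$ and field~$-f$.

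The next statement is a special case of the De Giorgi type estimate in~\cite[Theorem~2.4]{C17}, with~$p = 2$,~$r_0 = 1$ and the bounded potential~$\frac12 ( W(x,r) + f(x)(1 + \bar{r}) )$. It concerns the unit scale only and does not use the double-well structure.

\begin{lemma}[\cite{C17}] \label{holderlem}
There is a universal~$\alpha \in (0,1)$ such that, for any field~$f$, any minimizer~$u: \R^n \to [-1,1]$ of~$\E_f$ in~$B_1(x_0)$ satisfies~$[u]_{C^\alpha(B_{1/8}(x_0))} \le C$.
\end{lemma}

\section{Energy estimates} \label{ensec}

In this section we bound the interior energy
$$
\I(u; \Omega) := \frac12 \int_\Omega \int_\Omega |u(x) - u(y)|^2 K(x,y) \, dx dy + \int_\Omega W(x,u) \, dx
$$
from above and from below. The upper bound involves the weighted mass
$$
T_\rho(u) := \int_{\R^n} (1 + u(x))^2 \min \left\{ 1, \frac{\rho}{|x|} \right\}^{n+2s} dx.
$$
Note that~$T_{3\rho}(u) \le C T_\rho(u)$, and that~$T_\rho(u) \le C \rho^n$ if~$|u| \le 1$.

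\begin{lemma} \label{upperlem}
Let~$\rho \ge 1$, let~$f = f_+ - f_-$ be a field, and let~$u: \R^n \to [-1,1]$ be a minimizer of~$\E_f$ in~$B_{3\rho}$. Then
$$
\I(u; B_\rho) + \int_{B_\rho} f_+ \, (1+u) \, dx \le C \psi(\rho) \, T_\rho(u) + 2 \int_{B_{3\rho}} f_- \, dx.
$$
\end{lemma}

\begin{proof}
Put~$v := 1 + u \in [0,2]$. For~$t \in (\rho, 2\rho)$, define
$$
\beta_t(x) := \frac{\pi}{2} \min\{ (|x| - t)_+, 1 \}, \qquad v_1 := v \cos \beta_t, \qquad v_2 := v \sin \beta_t.
$$
The function~$w := v_2 - 1$ satisfies~$-1 \le w \le u$. It equals~$-1$ in~$B_t$ and~$u$ outside~$B_{t+1} \subset B_{3\rho}$. We have the pointwise identity
$$
\sum_{i=1}^2 |v_i(x) - v_i(y)|^2 = |v(x) - v(y)|^2 + 2 v(x) v(y) \big( 1 - \cos ( \beta_t(x) - \beta_t(y) ) \big).
$$
Its last term is at most~$\frac12 ( v(x)^2 + v(y)^2 ) |\beta_t(x) - \beta_t(y)|^2$. Integrating and using~\eqref{K1}, we get
$$
\K(v_1; B_{3\rho}) + \K(w; B_{3\rho}) \le \K(u; B_{3\rho}) + \frac12 \iint_{\R^{2n}} v(x)^2 |\beta_t(x) - \beta_t(y)|^2 K(x,y) \, dx dy,
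$$
and the right-hand side is finite. Add to this the inequality~$\E_f(u; B_{3\rho}) \le \E_f(w; B_{3\rho})$. Since~$v_1 = v$ and~$w = -1$ in~$B_t \supset B_\rho$, and since~\eqref{Wmono} applies in~$B_{t+1} \setminus B_t$, we obtain
\begin{equation} \label{fixedt}
\begin{aligned}
\I(u; B_\rho) + \int_{B_\rho} f_+ v \, dx & \le \frac12 \iint_{\R^{2n}} v(x)^2 |\beta_t(x) - \beta_t(y)|^2 K(x,y) \, dx dy \\
& \quad + \kappa^{-3} \int_{B_{t+1} \setminus B_t} v^2 \, dx + 2 \int_{B_{3\rho}} f_- \, dx.
\end{aligned}
\end{equation}

We now average over~$t \in (\rho, 2\rho)$. The integral over~$B_{t+1} \setminus B_t$ has mean at most~$\rho^{-1} \int_{B_{3\rho}} v^2 \le C \psi(\rho) T_\rho(u)$. For the double integral, observe that
$$
|\beta_t(x) - \beta_t(y)| \le \frac{\pi}{2} \min\{ 1, |x-y| \} \quad \mbox{and} \quad \int_\R |\beta_t(x) - \beta_t(y)| \, dt = \frac{\pi}{2} \big| |x| - |y| \big|.
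$$
Therefore
$$
a(x,y) := \fint_\rho^{2\rho} |\beta_t(x) - \beta_t(y)|^2 \, dt \le C \min\{ 1, |x-y| \} \min \left\{ 1, \frac{|x-y|}{\rho} \right\}.
$$
By~\eqref{K2} and~\eqref{psi}, it follows that
$$
\int_{\R^n} a(x,y) K(x,y) \, dy \le C \left( \frac1\rho \int_0^1 \sigma^{1-2s} \, d\sigma + \frac1\rho \int_1^\rho \sigma^{-2s} \, d\sigma + \int_\rho^{\infty} \sigma^{-1-2s} \, d\sigma \right) \le C \psi(\rho).
$$
If~$|x| \ge 6\rho$, then~$a(x, \cdot)$ vanishes outside~$B_{3\rho}$, so the same integral is at most~$C \rho^n |x|^{-n-2s} \le C \psi(\rho) (\rho / |x|)^{n+2s}$. Thus the double integral in~\eqref{fixedt} also has mean at most~$C \psi(\rho) T_\rho(u)$.
\end{proof}

The lower bound does not require minimality. It measures the cost of having both phases within distance~$\ell$ of each other. The parameter~$r$ allows~$\ell$ to exceed the range~$\tau$ in~\eqref{K2}.

\begin{lemma} \label{lowerlem}
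Let~$u: \R^n \to [-1,1]$ be measurable,~$1 \le r \le \tau$ and~$r \le \ell \le \rho$. Then
$$
\int_{B_\rho} (1 + u(x))^2 \fint_{B_\ell(x)} (1 - u(y))^2 \, dy \, dx \le \frac{C \ell}{r \psi(r)} \, \I(u; B_{3\rho}).
$$
\end{lemma}

\begin{proof}
Let~$\chi$ be the characteristic function of~$\{ u > 0 \}$. For a.a.~$x$ and~$y$,
\begin{align}
(1 + u(x))^2 (1 - u(y))^2 & \le C \big( |\chi(x) - \chi(y)| + W(x,u(x)) + W(y,u(y)) \big), \label{point1} \\
|\chi(x) - \chi(y)| & \le C \big( |u(x) - u(y)|^2 + W(x,u(x)) \big). \label{point2}
\end{align}
Indeed, if~$\chi(x) = \chi(y)$, then~\eqref{point2} is trivial and~\eqref{Wlower} controls one of the two factors in~\eqref{point1}. Otherwise~\eqref{point1} is trivial, and~\eqref{point2} follows from~$1 \le |u(x) - u(y)| + (1 - |u(x)|)$ and~\eqref{Wlower}.

For~$j = 1, 2$, set~$d_j(h) := \int_{B_{j\rho}} |\chi(x+h) - \chi(x)| \, dx$. In view of~\eqref{point1} and~$\ell \ge r \psi(r)$, it suffices to prove that
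\begin{equation} \label{dclaim}
r \psi(r) \fint_{B_\ell} d_1(h) \, dh \le C \ell \, \I(u; B_{3\rho}).
\end{equation}

Take~$t \in [1/2, r]$ and~$N := \lceil \ell / t \rceil$, so that~$t/2 \le \ell / N \le t$. Dividing the segment from~$x$ to~$x + h$ into~$N$ equal parts, we see that~$d_1(h) \le N d_2(h/N)$ for~$h \in B_\ell$. Hence
$$
\fint_{B_\ell} d_1(h) \, dh \le N \fint_{B_{\ell/N}} d_2(h) \, dh \le \frac{C \ell}{t^{n+1}} \int_{B_t} d_2(h) \, dh.
$$
Multiply by~$t^{-2s}$ and integrate over~$[1/2, r]$. As~$\int_{1/2}^r t^{-2s} \, dt \ge r \psi(r) / 2$, Fubini's theorem gives
$$
r \psi(r) \fint_{B_\ell} d_1(h) \, dh \le C \ell \int_{B_r} d_2(h) \min\{ 1, |h|^{-n-2s} \} \, dh.
$$
The weight~$\min\{ 1, |h|^{-n-2s} \}$ is integrable on~$\R^n$ and, since~$r \le \tau$, it is at most~$K(x, x+h) / \lambda$ for~$h \in B_r$. By~\eqref{point2}, the last integral is therefore at most~$C \I(u; B_{3\rho})$. This is~\eqref{dclaim}.
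\end{proof}

Together, the two lemmata give the inequality on which the a priori estimates rest.

\begin{proposition} \label{keyprop}
Let~$u: \R^n \to [-1,1]$ be a class~A minimizer of~$\E$, and let~$1 \le r \le \tau$,~$r \le \ell \le \rho$. Then
\begin{equation} \label{key}
\int_{B_\rho} (1 + u(x))^2 \fint_{B_\ell(x)} (1 - u(y))^2 \, dy \, dx \le C \, \frac{\ell}{r} \, \psi \left( \frac{\rho}{r} \right) T_\rho(u).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{upperlem} with~$f = 0$ and~\eqref{psi} yield
$$
\I(u; B_{3\rho}) \le C \psi(3\rho) \, T_{3\rho}(u) \le C \psi(r) \, \psi(\rho / r) \, T_\rho(u).
$$
Insert this in Lemma~\ref{lowerlem}.
\end{proof}

\section{Density estimates} \label{densec}

We prove a density estimate in integral form, by applying~\eqref{key} at the last radius at which the density reaches a small threshold.

\begin{proposition} \label{densprop}
For every~$\theta \in (0,1)$ there are~$\varepsilon > 0$ and~$A \ge 2$, determined by~$\theta$ and universal constants, such that the following holds. If~$u: \R^n \to [-1,1]$ is a class~A minimizer of~$\E$ and~$u(x_0) \ge -\theta$, then
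$$
\int_{B_{AR}(x_0)} (1+u)^2 \, dx \ge \varepsilon R^n \quad \mbox{for all } R \in [1, \tau].
$$
If~$u(x_0) \le \theta$, the same bound holds for~$(1-u)^2$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove the first statement, with~$x_0 = 0$. Let~$m(t) := \int_{B_t} (1+u)^2 \, dx$. By Lemma~\ref{holderlem}, we have~$m(1) \ge m_0$ for some~$m_0 \in (0, 2^{-n} |B_1|]$ determined by~$\theta$ and universal constants. Let~$\varepsilon \in (0, m_0)$ be so small that~$A := \varepsilon^{-1/(2s)} \ge 2$, and suppose that~$m(AR) < \varepsilon R^n$ for some~$R \in [1,\tau]$.

Then~$m(t) < \varepsilon t^n$ for~$t \in [R, AR]$, while~$m(1) > \varepsilon$. Let~$\rho$ be the largest radius in~$(1,R)$ with~$m(\rho) = \varepsilon \rho^n$. We have~$m(t) \le \varepsilon t^n$ on~$[\rho, A\rho]$, and~$m(t) \le C t^n$ for all~$t$. By Fubini's theorem,
$$
T_\rho(u) = (n+2s) \, \rho^{n+2s} \int_\rho^\infty \frac{m(t)}{t^{n+2s+1}} \, dt \le C (\varepsilon + A^{-2s}) \rho^n \le C m(\rho).
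$$

Set~$\ell := (m(\rho) / m_0)^{1/n} = (\varepsilon / m_0)^{1/n} \rho$. Then~$1 \le \ell \le \rho \le \tau$ and~$m(2\rho) \le 2^n \varepsilon \rho^n = 2^n m_0 \ell^n \le |B_\ell|$. Since~$(1-u)^2 \ge 2 - (1+u)^2$, we deduce that
$$
\fint_{B_\ell(x)} (1 - u(y))^2 \, dy \ge 2 - \frac{m(2\rho)}{|B_\ell|} \ge 1 \quad \mbox{for all } x \in B_\rho.
$$
Now~\eqref{key} with~$r = \ell$ gives
$$
m(\rho) \le C \psi \big( (m_0 / \varepsilon)^{1/n} \big) \, m(\rho).
$$
As~$\psi$ vanishes at infinity, this is false once~$\varepsilon$ is small in terms of~$m_0$ and universal constants.
\end{proof}

\section{Width of the interface. Proof of Theorem~\ref{widththm}} \label{widthsec}

The idea is that, between~$p$ and~$q$, condition~\eqref{birkhoff} puts both phases in every cell, which~\eqref{key} forbids on a large ball.
\medskip

Take~$\varepsilon$ and~$A$ from Proposition~\ref{densprop} and define
$$
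\ell := (A + \sqrt{n}) \tau, \qquad \rho := \frac{e \cdot (q-p)}{4}, \qquad \mu := \frac{\varepsilon}{|B_{A + \sqrt{n}}|}.
$$
We have to bound~$\rho / \tau$ from above, so we may suppose that~$\rho \ge 2\ell$. We place the origin at the midpoint of~$p$ and~$q$. Thus~$e \cdot p = -2\rho$ and~$e \cdot q = 2\rho$.

Given~$x \in B_\rho$, pick~$p' \in p + \tau \Z^n$ and~$q' \in q + \tau \Z^n$ in~$B_{\sqrt{n} \tau}(x)$. Both points lie in~$B_{2\rho}$, so~$e \cdot p' \ge e \cdot p$ and~$e \cdot q' \le e \cdot q$. By~\eqref{birkhoff},
$$
u(p') \le u(p) \le \theta \quad \mbox{and} \quad u(q') \ge u(q) \ge -\theta.
$$
Proposition~\ref{densprop}, applied at~$p'$ and~$q'$ with~$R = \tau$, shows that
$$
\fint_{B_\ell(x)} (1-u)^2 \, dy \ge \mu \quad \mbox{and} \quad \fint_{B_\ell(x)} (1+u)^2 \, dy \ge \mu \quad \mbox{for all } x \in B_\rho.
$$
Integrating the second inequality over~$x \in B_{\rho/2}$ and recalling that~$\ell \le \rho/2$, we find~$\int_{B_\rho} (1+u)^2 \ge \mu |B_{\rho/2}|$. Hence~\eqref{key} with~$r = \tau$ gives
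$$
\mu^2 |B_{\rho/2}| \le C (A + \sqrt{n}) \, \psi(\rho / \tau) \, \rho^n.
$$
Since~$\psi$ vanishes at infinity,~$\rho / \tau$ is bounded in terms of~$\theta$ and universal constants. This proves Theorem~\ref{widththm}.

\section{Birkhoff minimizers. Proof of Theorem~\ref{exthm}} \label{exsec}

All the limits that we take are covered by the next lemma.

\begin{lemma} \label{complem}
Let~$f_j$ be fields converging pointwise to~$f$, and let~$u_j: \R^n \to [-1,1]$ be minimizers of~$\E_{f_j}$ in~$B_{R_j}$, where~$R_j \to +\infty$. Then a subsequence of~$\{ u_j \}$ converges locally uniformly to a class~A minimizer of~$\E_f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{holderlem} and the Arzel\`a-Ascoli theorem, we may assume that~$u_j \to u$ locally uniformly. Fix~$\rho \ge 1$. Write~$Dv(x,y) := v(x) - v(y)$ and~$H := L^2(\C_{B_\rho}, K \, dx dy)$.

For large~$j$, Lemma~\ref{upperlem} bounds~$\I(u_j; B_{\rho+1})$ uniformly. The pairs of~$\C_{B_\rho}$ that are not in~$B_{\rho+1} \times B_{\rho+1}$ satisfy~$|x-y| \ge 1$, so they form a set of finite~$K \, dx dy$ measure. Thus~$Du_j$ is bounded in~$H$. As it converges pointwise, we infer that~$Du \in H$ and~$Du_j \rightharpoonup Du$ in~$H$.

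Let~$u + \varphi$ have finite energy in~$B_\rho$, with~$\varphi = 0$ outside~$B_\rho$. Then~$D\varphi \in H$. Setting~$F_j(x,r) := W(x,r) + f_j(x)(1 + \bar{r})$, the minimality of~$u_j$ against~$u_j + \varphi$ reads
$$
0 \le \frac12 \| D\varphi \|_H^2 + \langle Du_j, D\varphi \rangle_H + \int_{B_\rho} \big( F_j(x, u_j + \varphi) - F_j(x, u_j) \big) \, dx.
$$
By weak and dominated convergence, the right-hand side tends to~$\E_f(u + \varphi; B_\rho) - \E_f(u; B_\rho)$.
\end{proof}

For a ball~$B$, let~$\X(B)$ be the set of measurable~$u: \R^n \to [-1,1]$ that equal~$-1$ outside~$B$. For such functions,~$\E_f(u; B)$ coincides with~$J_f(u) := \E_f(u; \R^n)$.

We have~$J_f(-1) = 0$, and the set~$\{ u \in \X(B) : J_f(u) \le 0 \}$ is bounded in~$H^s(B)$ by~\eqref{K2}. It is therefore relatively compact in~$L^2(B)$, see~\cite[Theorem~7.1]{DPV12}. Moreover,~$J_f$ is lower semicontinuous, by Fatou's lemma and dominated convergence. So the minimizers of~$J_f$ in~$\X(B)$ form a non-empty compact subset of~$L^2(B)$. We let~$u_{B,f}$ be one of them for which~$\int_B u \, dx$ is least. Replacing a competitor~$w$ by~$\bar{w}$ does not increase the energy, so~$u_{B,f}$ is a minimizer of~$\E_f$ in~$B$.

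\begin{lemma} \label{orderlem}
If~$B' \subseteq B$ and~$f' \ge f$, then~$u_{B',f'} \le u_{B,f}$ a.e. In particular,~$u_{B,f}$ is uniquely determined.
\end{lemma}

\begin{proof}
Write~$u := u_{B,f}$ and~$u' := u_{B',f'}$. Then~$u \wedge u' \in \X(B')$ and~$u \vee u' \in \X(B)$, where~$\wedge$ and~$\vee$ denote minimum and maximum. From the elementary inequality
$$
|a \wedge a' - b \wedge b'|^2 + |a \vee a' - b \vee b'|^2 \le |a - b|^2 + |a' - b'|^2
$$
we get
$$
J_{f'}(u \wedge u') + J_f(u \vee u') \le J_{f'}(u') + J_f(u) - \int_{\R^n} (f' - f)(u' - u)_+ \, dx.
$$
Since~$J_f(u \vee u') \ge J_f(u)$, the function~$u \wedge u'$ minimizes~$J_{f'}$ in~$\X(B')$. By the choice of~$u'$, it follows that~$\int_{B'} u' \le \int_{B'} u \wedge u'$. Hence~$u' \le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exthm}]
Fix a unit vector~$e$ and~$\delta \in (0,1)$, and consider the field~$f(x) := \delta \sgn(e \cdot x)$. By Lemma~\ref{complem}, along a sequence of radii~$R \to +\infty$ the functions~$u_{B_R, f}$ converge locally uniformly to a class~A minimizer~$U_\delta$ of~$\E_f$.

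Let~$k \in \tau \Z^n$ with~$e \cdot k \ge 0$. Then~$f(\cdot + k) \ge f$, and~\eqref{K4},~\eqref{W5} and Lemma~\ref{orderlem} give
$$
u_{B_R, f}(\cdot + k) = u_{B_R(-k), f(\cdot + k)} \le u_{B_{R'}, f} \quad \mbox{if } R' \ge R + |k|.
$$
Letting first~$R'$ and then~$R$ go to infinity along the sequence, we see that~$U_\delta$ satisfies~\eqref{birkhoff}.

Next, apply Lemma~\ref{upperlem} in a ball~$B_{3\rho}(z) \subset \{ e \cdot x > 0 \}$, where~$f = \delta$. We obtain
$$
\delta \fint_{B_\rho(z)} (1 + U_\delta) \, dx \le C \psi(\rho).
$$
Taking~$\rho$ large, we conclude that~$U_\delta$ is negative somewhere. The same argument, applied to~$-U_\delta$ in~$\{ e \cdot x < 0 \}$, shows that~$U_\delta$ is positive somewhere. Being continuous,~$U_\delta$ has a zero.

Choose~$k_\delta \in \tau \Z^n$ so that~$U_\delta(\cdot + k_\delta)$ vanishes at a point of~$[0,\tau]^n$. This function satisfies~\eqref{birkhoff} and is a class~A minimizer for the field~$f(\cdot + k_\delta)$, which is bounded by~$\delta$ in absolute value. By Lemma~\ref{complem}, along a sequence~$\delta \to 0$ it converges locally uniformly to a class~A minimizer of~$\E$. The limit satisfies~\eqref{birkhoff} and has a zero in~$[0,\tau]^n$.
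\end{proof}

\section{Planelike minimizers. Proof of Theorem~\ref{mainthm}} \label{mainsec}

Let~$M$ be as in Theorem~\ref{widththm} and set~$M_0 := 2M + 3$.

Suppose first that~$\omega \in \tau \Q^n \setminus \{0\}$, and let~$e := \omega / |\omega|$. Theorem~\ref{exthm} provides a Birkhoff minimizer~$u$ in the direction~$e$ and a point~$x_0$ with~$u(x_0) = 0$. The numbers~$e \cdot k$, with~$k \in \tau \Z^n$, form a non-trivial additive group containing a positive element no larger than~$\tau$. After translating~$u$ by a vector of~$\tau \Z^n$, we may thus assume that
$$
(M+1) \tau \le e \cdot x_0 \le (M+2) \tau.
$$
If~$u(x) \le \theta$, Theorem~\ref{widththm} with~$(p,q) = (x, x_0)$ gives~$e \cdot x \ge \tau$. If~$u(x) \ge -\theta$, the same theorem with~$(p,q) = (x_0, x)$ gives~$e \cdot x \le (2M+2) \tau$. This proves~\eqref{planelike}. Periodicity follows by applying~\eqref{birkhoff} to~$k$ and~$-k$, when~$\omega \cdot k = 0$.

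If~$\omega \notin \tau \Q^n$, choose~$\omega_j \in \tau \Q^n \setminus \{0\}$ converging to~$\omega$, and let~$u_j$ be the periodic minimizers just constructed. By Lemma~\ref{complem}, a subsequence converges locally uniformly to a class~A minimizer~$u$ of~$\E$. Since~$M_0$ does not depend on~$j$, the inequalities in~\eqref{planelike} hold for~$u$ in the two open half-spaces, and by continuity in their closures. The proof of Theorem~\ref{mainthm} is complete.
\medskip

Finally, let~$\varepsilon \in (0, \tau]$. The kernel~$\varepsilon^{n+2s} K(\varepsilon x, \varepsilon y)$ and the potential~$W(\varepsilon x, r)$ satisfy our hypotheses with period~$\tau / \varepsilon \ge 1$ and the same universal constants. If~$u$ is the minimizer given by Theorem~\ref{mainthm} for these data and the direction~$\omega / \varepsilon$, then~$u(\cdot / \varepsilon)$ is a class~A minimizer of the energy with kernel~$K$ and potential~$\varepsilon^{-2s} W$, and it satisfies~\eqref{planelike}. So~\cite[Theorem~1.5]{CV18} also holds without~(K3).

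\begin{thebibliography}{DNVV26$\,$}

\bibitem[AB98]{AB98}
G. Alberti, G. Bellettini,
\emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies},
European J. Appl. Math., 9.3:261--284, 1998.

\bibitem[BBM01]{BBM01}
J. Bourgain, H. Brezis, P. Mironescu,
\emph{Another look at Sobolev spaces},
Optimal control and partial differential equations, IOS Press, Amsterdam, 439--455, 2001.

\bibitem[CC95]{CC95}
L. Caffarelli, A. C\'ordoba,
\emph{Uniform convergence of a singular perturbation problem},
Comm. Pure Appl. Math., 48.1:1--12, 1995.

\bibitem[CdlL01]{CdlL01}
L. Caffarelli, R. de la Llave,
\emph{Planelike minimizers in periodic media},
Comm. Pure Appl. Math., 54.12:1403--1441, 2001.

\bibitem[C17]{C17}
M. Cozzi,
\emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De~Giorgi classes},
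J. Funct. Anal., 272.11:4762--4837, 2017.

\bibitem[CDV17]{CDV17}
M. Cozzi, S. Dipierro, E. Valdinoci,
\emph{Planelike interfaces in long-range Ising models and connections with nonlocal minimal surfaces},
J. Stat. Phys., 167.6:1401--1451, 2017.

\bibitem[CV17]{CV17}
M. Cozzi, E. Valdinoci,
\emph{Plane-like minimizers for a non-local Ginzburg-Landau-type energy in a periodic medium},
J. \'Ec. polytech. Math., 4:337--388, 2017.

\bibitem[CV18]{CV18}
M. Cozzi, E. Valdinoci,
\emph{Planelike minimizers of nonlocal Ginzburg-Landau energies and fractional perimeters in periodic media},
arXiv:1802.01564, 2018.

\bibitem[DPV12]{DPV12}
E. Di Nezza, G. Palatucci, E. Valdinoci,
\emph{Hitchhiker's guide to the fractional Sobolev spaces},
Bull. Sci. Math., 136:521--573, 2012.

\bibitem[DNVV26]{DNVV26}
S. Dipierro, M. Novaga, E. Valdinoci, R. Villa,
\emph{Non-local planelike minimizers and $\Gamma$-convergence of periodic energies to a local anisotropic perimeter},
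arXiv:2601.08677, 2026.

\bibitem[LY88]{LY88}
E. H. Lieb, H.-T. Yau,
\emph{The stability and instability of relativistic matter},
Comm. Math. Phys., 118.2:177--213, 1988.

\bibitem[M86]{M86}
J. Moser,
\emph{Minimal solutions of variational problems on a torus},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 3.3:229--272, 1986.

\bibitem[SV11]{SV11}
O. Savin, E. Valdinoci,
\emph{Density estimates for a nonlocal variational model via the Sobolev inequality},
SIAM J. Math. Anal., 43.6:2675--2687, 2011.

\bibitem[SV12]{SV12}
O. Savin, E. Valdinoci,
\emph{$\Gamma$-convergence for nonlocal phase transitions},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 29.4:479--500, 2012.

\bibitem[SV14]{SV14}
O. Savin, E. Valdinoci,
\emph{Density estimates for a variational model driven by the Gagliardo norm},
J. Math. Pures Appl. (9), 101.1:1--26, 2014.

\bibitem[V04]{V04}
E. Valdinoci,
\emph{Plane-like minimizers in periodic media: jet flows and Ginzburg-Landau-type functionals},
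J. Reine Angew. Math., 574:147--185, 2004.

\end{thebibliography}
\end{document}
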